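\documentclass[11pt,reqno]{amsart}

\usepackage{amssymb}
\usepackage{mathrsfs}
\usepackage{mathtools}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\sS}{\mathscr{S}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\de}{\delta}
\newcommand{\ep}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\Si}{\Sigma}
\newcommand{\Om}{\Omega}
\newcommand{\BUC}{\mathrm{BUC}}
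\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[Well-posedness for nonlinear L\'evy processes]{Well-posedness of the Cauchy problem for nonlinear L\'evy processes}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We consider the equation $\partial_t u=\sup_{\la\in\La}A_\la u$, where the $A_\la$ generate L\'evy processes in a Polish abelian group. Under a density condition, Denk, Kupper and Nendel constructed a nonlinear L\'evy process which yields a viscosity solution. First, we replace their condition by a necessary and sufficient one, and we show that the solution is then unique, on every group, for a larger class of test functions. Second, for the original test functions, we prove that their condition alone gives uniqueness on locally compact groups and on Hilbert spaces, and we determine when it holds there. In particular, bounded L\'evy triplets suffice for uniqueness on $\R^d$. Finally, an explicit example shows that in general the larger class of test functions is needed.
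\end{abstract}

\maketitle

\section{Introduction}

This paper is concerned with existence and uniqueness for the Cauchy problem of a nonlinear L\'evy process. Let $G$ be an abelian group which is separable and complete under a translation invariant metric. A classical L\'evy process in $G$ induces a strongly continuous semigroup on the space $\BUC(G)$ of bounded uniformly continuous functions. If $A$ is its generator, the orbits of this semigroup are the only mild solutions of $\partial_tu=Au$. When the generator is merely known to lie in a family $(A_\la)_{\la\in\La}$, the linear equation is replaced by
\begin{equation}\label{PDE}
 \partial_t u=\sup_{\la\in\La}A_\la u\quad\text{on }(0,\infty)\times G,
\end{equation}
with an initial value $u(0)=f\in\BUC(G)$. Denk, Kupper and Nendel \cite[Theorem 2.5]{DKN} assume that
\begin{equation}\label{defD}
 D:=\Big\{f\in\bigcap_{\la\in\La}D(A_\la):(A_\la f)_{\la\in\La}\text{ is bounded and uniformly equicontinuous}\Big\}
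\end{equation}
is dense in $\BUC(G)$. Following Nisio \cite{Nisio}, they then construct a L\'evy process $(X_t)_{t\ge0}$ under a sublinear expectation $\EE$ for which $u(t,x)=\EE(f(x+X_t))$ solves \eqref{PDE} in the viscosity sense, with test functions from $D$. Their hypothesis is only sufficient, and their theorem does not assert uniqueness.

We first settle both points on an arbitrary group. One may always pass to a countable subfamily. For such a family we show that a nonlinear L\'evy process which dominates all the given ones exists if and only if the space obtained from \eqref{defD} by deleting the equicontinuity is dense. In this case $u$ is a viscosity solution for test functions from this larger space, and it is the only one.

We then return to the test space $D$. If $G$ is locally compact or a Hilbert space, we prove a comparison principle under the hypotheses of \cite{DKN} alone, and we characterize the families for which $D$ is dense. For tight families we obtain comparison on all separable Banach spaces. As a consequence, the solution is unique in every example of \cite{DKN}. One would like to combine the two results, that is, to have uniqueness for the test space $D$ whenever the process exists. This is false: on a Hilbert space we exhibit a sequence of Brownian motions with bounded traces for which \eqref{PDE} has a continuum of explicit solutions with the same initial value.

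On $\R^d$, where $A_\la$ is given by a L\'evy triplet $(b_\la,\Si_\la,\nu_\la)$, uniqueness was studied by Hu and Peng \cite{HP}, Neufeld and Nutz \cite{NN}, Hollender \cite{Hol} and K\"uhn \cite{Kuehn}. The most general result known to us is \cite[Corollary 4.2]{Kuehn}. Apart from
\begin{equation}\label{bounded}
 C:=\sup_{\la\in\La}\Big(|b_\la|+\tr\Si_\la+\int 1\wedge|y|^2\dd\nu_\la(y)\Big)<\infty,
\end{equation}
it requires
\begin{equation}\label{extra}
 \lim_{r\searrow0}\sup_{\la\in\La}\int_{|y|\le r}|y|^2\dd\nu_\la(y)=0\quad\text{and}\quad\lim_{R\to\infty}\sup_{\la\in\La}\nu_\la(|y|>R)=0 .
\end{equation}
For initial values in $\BUC(\R^d)$ we remove both conditions in \eqref{extra}. Nendel and R\"ockner \cite{NR} extended the existence theory of \cite{DKN} to Feller semigroups on metric spaces. They constructed Nisio's semigroup without any density assumption and gave sufficient conditions for its strong continuity, among them \eqref{bounded} on Hilbert spaces. Our counterexample belongs to this last class. Uniqueness within classes of semigroups which are continuous from above is treated in Denk et al.~\cite{DKN2} and Blessing et al.~\cite{BDKN}, and Park et al.~\cite{PCP} study nonuniqueness for local operators with state-dependent coefficients. On Hilbert spaces, comparison for local equations goes back to Lions \cite{Lions}, who assumes that the equation is approximately finite dimensional in the Hessian; see \'Swi\c{e}ch and Zabczyk \cite{SZ} for integro-differential equations. It turns out that density of $D$ forces a condition of this kind.

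Section \ref{sec:main} contains the statements, and Section \ref{sec:ex} applies them to examples. The theorem on arbitrary groups is proved in Section \ref{sec:general}, the results on the test space $D$ in Section \ref{sec:smooth}, and the counterexample in Section \ref{sec:cex}.

\section{Main results}\label{sec:main}

Let $d$ denote the metric of $G$, and write $|x|:=d(x,0)$ and $f_x:=f(x+\cdot\,)$. For a Borel probability measure $\rho$ on $G$ and $f\in\BUC(G)$ we put $R_\rho f:=\int_G f_y\dd\rho(y)$. The operators $R_\rho$ are commuting contractions on $\BUC(G)$. The following assumption on the nonempty family $(A_\la)_{\la\in\La}$ is in force throughout.
\begin{enumerate}
\item[(A1)] Each $A_\la$ generates a strongly continuous semigroup on $\BUC(G)$ of the form $S_\la(t)=R_{\mu^\la_t}$, $t\ge0$.
\end{enumerate}
Let $J_tf:=\sup_{\la\in\La}S_\la(t)f$. For a partition $\pi=\{0=t_0<\dots<t_m=t\}$ of $[0,t]$ let $J_\pi:=J_{t_1-t_0}\cdots J_{t_m-t_{m-1}}$. The \emph{envelope} of the family is $\sS(t)f:=\sup_\pi J_\pi f$, all suprema being pointwise. By \cite[Theorem 2.5]{NR}, $\sS$ is a semigroup of sublinear monotone contractions on $\BUC(G)$. It preserves constants and commutes with translations, but it need not be strongly continuous.

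As in \cite{DKN}, a \emph{convex expectation space} $(\Om,\FF,\EE)$ carries a monotone convex functional $\EE$ on the bounded measurable functions which preserves constants and is continuous from below. A $G$-valued process $(X_t)_{t\ge0}$ is an \emph{$\EE$-L\'evy process} if, for all bounded continuous $f$ and $F$, all $s,t\ge0$ and all $Y=(X_{t_1},\dots,X_{t_n})$ with $t_i\le s$,
\begin{gather*}
 \EE(f(X_0))=f(0)=\lim_{h\searrow0}\EE(f(X_h)),\qquad \EE(f(X_{s+t}-X_s))=\EE(f(X_t)),\\
 \EE\big(F(Y,X_{s+t}-X_s)\big)=\EE\big(\EE(F(y,X_{s+t}-X_s))|_{y=Y}\big).
\end{gather*}

We fix a countable set $\La_0\subset\La$ such that every $\la\in\La$ admits a sequence $(\la_n)$ in $\La_0$ with $\mu_t^{\la_n}\to\mu_t^\la$ weakly for all rational $t\ge 0$. Such a set exists because the weak topology is separable and metrizable. Any choice will do, and for countable $\La$ one can take $\La_0=\La$. Let
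\[
 D_0:=\Big\{f\in\bigcap_{\la\in\La_0}D(A_\la):\sup_{\la\in\La_0}\|A_\la f\|_\infty<\infty\Big\}\supset D .
\]
We consider two conditions, the first of which is the hypothesis of \cite{DKN}.
\begin{enumerate}
\item[(A2)] $D$ is dense in $\BUC(G)$.
\item[(A2$'$)] $D_0$ is dense in $\BUC(G)$.
\end{enumerate}
For $f\in D_0$, the function $\cA f:=\sup_{\la\in\La_0}A_\la f$ is bounded and lower semicontinuous. As is customary for discontinuous equations, subsolutions are defined by means of its upper semicontinuous envelope $\cA^*f$.

\begin{definition}\label{def:visc}
Let $E\in\{D,D_0\}$. An \emph{$E$-test function} is a differentiable map $\psi\colon(0,\infty)\to\BUC(G)$ with values in $E$. Let $u\colon[0,\infty)\times G\to\R$ be bounded on $[0,T]\times G$ for all $T>0$.
\begin{enumerate}[a)]
\item $u$ is an \emph{$E$-viscosity subsolution} of \eqref{PDE} if it is upper semicontinuous and $\partial_t\psi(t,x)\le(\cA^*\psi(t))(x)$ whenever $\psi\ge u$ is an $E$-test function with $\psi(t,x)=u(t,x)$.
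\item $u$ is an \emph{$E$-viscosity supersolution} of \eqref{PDE} if it is lower semicontinuous and $\partial_t\psi(t,x)\ge(\cA\psi(t))(x)$ whenever $\psi\le u$ is an $E$-test function with $\psi(t,x)=u(t,x)$.
\end{enumerate}
A function with both properties is an \emph{$E$-viscosity solution}.
\end{definition}

Under (A2$'$) we have $\cA^*f=\cA f=\sup_{\la\in\La}A_\la f$ for $f\in D$, see Lemma \ref{lem:envelope}. For $E=D$ and $u\in C([0,\infty);\BUC(G))$, Definition \ref{def:visc} is therefore \cite[Definition 2.4]{DKN}. Every $D_0$-viscosity solution is a $D$-viscosity solution, so that our first result contains \cite[Theorem 2.5]{DKN}.

\begin{theorem}\label{thm:general}
The following statements are equivalent.
\begin{enumerate}[(i)]
\item Condition {\rm(A2$'$)} holds.
\item The envelope $\sS$ is strongly continuous.
\item There is an $\EE$-L\'evy process $(X_t)_{t\ge0}$ on a convex expectation space such that $\int_Gf\dd\mu_t^\la\le\EE(f(X_t))$ for all $\la\in\La$, $t\ge0$ and $f\in\BUC(G)$.
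\end{enumerate}
In this case, one can choose the process and $\EE=\sup_{\bP\in\PP}\E_\bP$, with a set $\PP$ of probability measures, such that for all $f\in\BUC(G)$
\begin{equation}\label{defu}
 u(t,x):=(\sS(t)f)(x)=\EE(f(x+X_t)),\quad t\ge0,\ x\in G.
\end{equation}
The function $u$ is the unique $D_0$-viscosity solution of \eqref{PDE} with $u(0)=f$. More precisely, $v\le u\le w$ for every $D_0$-viscosity subsolution $v$ and every $D_0$-viscosity supersolution $w$ with $v(0)\le f\le w(0)$.
\end{theorem}

Fewer test functions allow for more solutions, so uniqueness for $D$ is a stronger property. We call the family \emph{tight} if $\{\mu_t^\la:\la\in\La\}$ is tight for every $t>0$.

\begin{theorem}\label{thm:D}
Assume {\rm(A2)}, let $f\in\BUC(G)$, and let $u$ be given by \eqref{defu}. Then $u\le w$ for every $D$-viscosity supersolution $w$ with $w(0)\ge f$. Suppose that one of the following holds:
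\begin{enumerate}[a)]
\item $G$ is locally compact;
\item $G$ is a real separable Hilbert space;
\item the continuous characters separate the points of $G$, and the family is tight.
\end{enumerate}
Then also $v\le u$ for every $D$-viscosity subsolution $v$ with $v(0)\le f$. In particular, $u$ is the unique $D$-viscosity solution of \eqref{PDE} with $u(0)=f$.
\end{theorem}

In the cases a) and b), both density conditions can be made explicit. Applying statement (ii) of Theorem \ref{thm:general} to $1\wedge|\cdot|/r$, one sees that (A2$'$) always implies
\begin{equation}\label{usc}
 \lim_{t\searrow0}\sup_{\la\in\La}\mu_t^\la(|y|>r)=0\quad\text{for all }r>0 .
\end{equation}
On a Hilbert space with orthonormal basis $(e_n)$, let $P_N$ be the orthogonal projection onto the span of $e_1,\dots,e_N$ and $Q_N:=I-P_N$. Let $(b_\la,\Si_\la,\nu_\la)$ be the triplet of $A_\la$ for the truncation $y1_{\{|y|\le1\}}$, and put
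\[
 \tau(N,r):=\sup_{\la\in\La}\Big(\tr(Q_N\Si_\la)+\int_{|y|\le r}|Q_Ny|^2\dd\nu_\la(y)\Big),\quad N\in\N,\ 0<r\le1 .
\]

\begin{theorem}\label{thm:criteria}
\begin{enumerate}[a)]
\item If $G$ is locally compact, then {\rm(A2)}, {\rm(A2$'$)} and \eqref{usc} are equivalent.
\item If $G$ is a real separable Hilbert space, then {\rm(A2$'$)}, \eqref{usc} and \eqref{bounded} are equivalent. Moreover, {\rm(A2)} holds if and only if \eqref{bounded} holds and
\begin{equation}\label{tail}
 \inf_{N,r}\tau(N,r)=0 .
\end{equation}
\end{enumerate}
\end{theorem}

The next result shows that $D_0$ cannot be replaced by $D$ in Theorem \ref{thm:general}, and that (A2) cannot be replaced by (A2$'$) in Theorem \ref{thm:D}~b). We identify $\R^4$ with $\mathbb{C}^2$ and set $g(0):=0$ and
\begin{equation}\label{defg}
 g(y):=2|y|^2+\frac{\re(y_1^3+y_2^3)}{|y|},\quad y=(y_1,y_2)\in\mathbb{C}^2\setminus\{0\}.
\end{equation}

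\begin{theorem}\label{thm:cex}
Let $G=\ell^2(\N;\R^4)$ and $\La=\La_0=\N$, and let $A_n=\Delta_n$ be the generator of the heat semigroup in the $n$-th coordinate $x_n\in\R^4$. Then {\rm(A2$'$)} holds, and for every $a\in[23,24]$ the function
\[
 u_a(t,x):=-\exp\Big(-at-\sum_{n=1}^\infty g(x_n)\Big)
\]
is a bounded Lipschitz continuous $D$-viscosity solution of $\partial_tu=\sup_n\Delta_nu$.
\end{theorem}

The functions $u_a$ are also viscosity solutions in the usual sense, see Remark \ref{rem:classical}. The proof of Theorem \ref{thm:D}~c) further yields the following criterion. The sufficient condition in \cite[Proposition 2.8]{DKN} can only hold on locally compact groups.

\begin{proposition}\label{prop:above}
Assume {\rm(A2)}. The operators $\sS(t)$, $t\ge0$, are continuous from above on $\BUC(G)$ if and only if the family is tight.
\end{proposition}

\begin{remark}
One question remains open. We do not know whether (A2) implies uniqueness for the test space $D$ on every group, beyond the cases in Theorem \ref{thm:D}. The family in Theorem \ref{thm:cex} violates \eqref{tail}, and hence (A2).
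\end{remark}

\section{Examples}\label{sec:ex}

\begin{example}[L\'evy processes on $\R^d$]\label{ex:Rd}
For $G=\R^d$, condition \eqref{tail} is void. Thus \eqref{bounded} is necessary and sufficient for the existence of the nonlinear L\'evy process, and it implies the comparison principle. For bounded sub- and supersolutions, comparison remains true if only test functions in $C_b^\infty([0,\infty)\times\R^d)$ are admitted, as in \cite{Kuehn}; see Remark \ref{rem:Rd}. This gives uniqueness for the L\'evy measures $h^{-2}\de_h$, $h>0$, of \cite[Example 3.6]{DKN}. It also applies to
\[
 \partial_tu=\sup_{0<s<1}\big(-(-\Delta)^su\big).
\]
Here the L\'evy densities are comparable to $s(1-s)|y|^{-d-2s}$, so \eqref{bounded} holds. The first condition in \eqref{extra} fails as $s\nearrow1$, and the second as $s\searrow0$.
\end{example}

\begin{example}[Tori and bounded generators]
Theorem \ref{thm:D}~a) covers the torus $\T^d$ of \cite[Example 3.4]{DKN}, as well as $\T^\N$ and the $p$-adic numbers. Next, let $G$ be arbitrary. If $\sup_\la\|A_\la\|<\infty$, or if $A_\la=\la A$ for a bounded set $\La\subset[0,\infty)$, then $D=D_0$. Theorem \ref{thm:general} therefore gives uniqueness in \cite[Examples 3.1, 3.5 and 3.7]{DKN}.
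\end{example}

\begin{example}[L\'evy processes on Hilbert spaces]
Assume \eqref{bounded}. If $\{\Si_\la:\la\in\La\}$ is relatively compact in the trace norm and the first condition in \eqref{extra} holds, then \eqref{tail} holds, and the $D$-viscosity solution is unique. No compactness of the drifts or of the jumps is needed. This includes \cite[Example 3.3]{DKN}. On the other hand, $D$ always contains the space $\BUC^2(G)$ of functions with bounded uniformly continuous derivatives up to order two. The necessity of \eqref{tail} thus refines the theorem of Nemirovskii and Semenov \cite{NS} that $\BUC^2(G)$ is not dense in infinite dimensions.
\end{example}

\begin{example}[Brownian motions in $\ell^1$]
In general \eqref{usc} is weaker than (A2$'$). Let $G=\ell^1$, and let $A_n$ generate a standard Brownian motion in the $n$-th coordinate, so that \eqref{usc} holds. For $f:=1\wedge|\cdot|$, $t>0$ and independent standard normal variables $\xi_i$,
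\[
 (\sS(t)f)(0)\ge\big(S_1(\tfrac tn)\cdots S_n(\tfrac tn)f\big)(0)=\E\Big(1\wedge\sqrt{t/n}\,\sum_{i=1}^n|\xi_i|\Big)\to1\quad\text{as }n\to\infty .
\]
Hence $\sS$ is not strongly continuous.
\end{example}

\section{Proof of Theorem \ref{thm:general}}\label{sec:general}

We call $\psi\colon[0,\infty)\to\BUC(G)$ \emph{excessive} if $S_\la(h)\psi(t)\le\psi(t+h)$ for all $\la\in\La$ and $t,h\ge0$. By induction along a partition, this implies
\begin{equation}\label{exc}
 \sS(t)\psi(0)\le\psi(t),\quad t\ge0 .
\end{equation}
The orbits of $\sS$ are excessive. The property is preserved by sums, translations and the operators $R_\rho$. If $\psi$ is continuous, it is also preserved by the \emph{time averages} $t\mapsto\frac1\de\int_t^{t+\de}\psi(s)\dd s$, which are continuously differentiable.

\begin{lemma}\label{lem:envelope}
Assume {\rm(A2$'$)}. Then $\sS$ is strongly continuous and equals the envelope of $(S_\la)_{\la\in\La_0}$. For $f\in D_0$ and $g\in\BUC(G)$ with $\cA f\le g$,
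\begin{equation}\label{dynkin}
 \sS(t)f\le f+\int_0^t\sS(s)g\dd s,\quad t\ge0.
\end{equation}
For $f\in D$ one has $\cA^*f=\cA f=\sup_{\la\in\La}A_\la f$.
\end{lemma}

\begin{proof}
The estimates are those of \cite[Section 5]{DKN}. Let $\sS_0$ be the envelope for $\La_0$. For $f\in D_0$ and $L:=\sup_{\la\in\La_0}\|A_\la f\|_\infty$, the map $t\mapsto f+Lt$ is excessive for $\La_0$. Hence $\|\sS_0(t)f-f\|_\infty\le Lt$, and $\sS_0$ is strongly continuous by density. For $\la\in\La$, the choice of $\La_0$ gives $S_\la(t)\le\sS_0(t)$ for rational $t$, and by continuity for all $t$. So the orbits of $\sS_0$ are excessive for $\La$, and $\sS=\sS_0$ by \eqref{exc}.

Let $\psi(t)$ denote the right-hand side of \eqref{dynkin}. For $\la\in\La_0$,
\[
 S_\la(h)\psi(t)=f+\int_0^hS_\la(s)A_\la f\dd s+\int_0^tS_\la(h)\sS(s)g\dd s\le\psi(t+h),
\]
so \eqref{dynkin} follows from \eqref{exc} for $\La_0$. If $f\in D$, then $g:=\cA f\in\BUC(G)$. Since $S_\la(t)\le\sS(t)$, differentiating \eqref{dynkin} at $t=0$ yields $A_\la f\le\cA f$ for all $\la\in\La$.
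\end{proof}

We say that $E\in\{D,D_0\}$ has the \emph{approximation property} if, for all $f\in\BUC(G)$ and $\ep>0$, there is an excessive $\psi\in C^1([0,\infty);\BUC(G))$ with values in $E$ such that
\[
 \sup_{t\ge0}\|\psi(t)-\sS(t)f\|_\infty\le\ep .
\]
Taking $t=0$, we see that $E$ is then dense.

\begin{lemma}\label{lem:approx}
If $\sS$ is strongly continuous, then $D_0$ has the approximation property.
\end{lemma}

\begin{proof}
We regularize first from below and then from above, in analogy with Lasry and Lions \cite{LL}. Let $g:=-\frac1\de\int_0^\de\sS(s)(-f)\dd s$, where $\de$ is so small that $\|g-f\|_\infty\le\ep/3$. Since $S_\la(h)\sS(s)\le\sS(s+h)$, we have $S_\la(h)g\ge g-ch$ with $c:=2\|f\|_\infty/\de$. As in \cite[Example 3.7]{DKN2}, this bound is propagated by Jensen's inequality and translation invariance:
\[
 S_\la(h)\sS(t)g=\int_G\sS(t)g_y\dd\mu_h^\la(y)\ge\sS(t)S_\la(h)g\ge\sS(t)g-ch .
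\]
Let $v$ be a time average of $\sS(\cdot)g$. Because $\|\sS(t+s)g-\sS(t)g\|_\infty\le\|\sS(s)g-g\|_\infty$, we can achieve $\|v(t)-\sS(t)f\|_\infty\le2\ep/3$ for all $t$. The map $v$ is excessive and Lipschitz continuous, say with constant $c'\ge c$. Hence
\begin{equation}\label{favard}
 v(t)-c'h\le S_\la(h)v(t)\le v(t+h)\le v(t)+c'h .
\end{equation}

Write $\La_0=\{\la_1,\la_2,\dots\}$, and let $\eta>0$. Choose $t_n>0$ such that $\rho_n:=\frac1{t_n}\int_0^{t_n}\mu_s^{\la_n}\dd s$ satisfies $\int1\wedge|y|\dd\rho_n\le2^{-n}\eta$. For independent $Y_n$ with laws $\rho_n$, the series $\sum_nY_n$ converges almost surely, and its law $\rho$ satisfies $\int1\wedge|y|\dd\rho\le\eta$. Put $\psi(t):=R_\rho v(t)$. For every $n$, the operator $R_\rho$ has the factor $R_{\rho_n}=\frac1{t_n}\int_0^{t_n}S_{\la_n}(s)\dd s$, which maps $\BUC(G)$ into $D(A_{\la_n})$. By \eqref{favard}, $\|A_{\la_n}\psi(t)\|_\infty\le c'$, so that $\psi(t)\in D_0$. All $v(t)$ inherit the bound and the modulus of continuity of $f$. Therefore $\sup_t\|\psi(t)-v(t)\|_\infty\le\ep/3$ for small $\eta$.
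\end{proof}

Next, we compare viscosity solutions with smooth functions. The lack of compactness is handled by a perturbation argument of the type introduced in \cite{BP,DGZ}.

\begin{lemma}\label{lem:smoothcomp}
Let $E\in\{D,D_0\}$ be dense, let $a\ge0$, and let $\psi\in C^1([a,\infty);\BUC(G))$ take values in $E$.
\begin{enumerate}[a)]
\item If $\partial_t\psi\ge\cA\psi$ and $v$ is an $E$-viscosity subsolution with $v(a)\le\psi(a)$, then $v\le\psi$ on $[a,\infty)\times G$.
\item If $\partial_t\psi\le\cA\psi$ and $w$ is an $E$-viscosity supersolution with $w(a)\ge\psi(a)$, then $w\ge\psi$ on $[a,\infty)\times G$.
\end{enumerate}
\end{lemma}

\begin{proof}
Generators are closed. Hence $E$ is a Banach space under the translation invariant norm $\|f\|_E:=\|f\|_\infty+\sup_\la\|A_\la f\|_\infty$, where $\la$ runs through $\La$ or $\La_0$, respectively.

a) Fix $b>a$ and $\ep>0$. The function $W_0:=v-\psi-\frac{\ep}{b-t}$ is upper semicontinuous and bounded above on the complete space $[a,b]\times G$, with value $-\infty$ at $t=b$. It suffices to show $W_0\le0$. Suppose that this fails, and let $0<\gamma<\min\{\sup W_0,\ep(b-a)^{-2}\}$.

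By density, there are $\varphi_k\in E$ with $0\le\varphi_k\le1$, $\varphi_k(0)\ge\frac34$ and $\varphi_k(x)\le\frac14$ for $|x|\ge\frac1k$. Take $\theta_k\in C_c^\infty(-\frac1k,\frac1k)$ with $0\le\theta_k\le1=\theta_k(0)$. Choose $\ep_k>0$ with
\[
 \sum_{j>k}\ep_j\le\frac{\ep_k}8\quad\text{and}\quad\sum_{k}\ep_k(1+\|\theta_k'\|_\infty)\|\varphi_k\|_E\le\gamma .
\]
Recursively, let $m_k:=\sup W_{k-1}$, pick $(t_k,x_k)$ with $W_{k-1}(t_k,x_k)\ge m_k-\ep_k/4$, and put
\[
 W_k(t,x):=W_{k-1}(t,x)+\ep_k\theta_k(t-t_k)\varphi_k(x-x_k).
\]
The limit is $W=W_0+\eta$, where $\eta\in C^1(\R;E)$ satisfies $0\le\eta\le\gamma$ and $\|\partial_t\eta(t)\|_\infty+\sup_\la\|A_\la\eta(t)\|_\infty\le\gamma$. We have $W(t_k,x_k)\ge m_k+\ep_k/2$, whereas $W(t,x)\le m_k+3\ep_k/8$ if $|t-t_k|\vee|x-x_k|\ge\frac1k$. So every maximizing sequence is a Cauchy sequence, and $W$ attains its maximum at some $(t_0,x_0)$. Since $W(a,\cdot)\le\gamma<\max W$, we have $a<t_0<b$.

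On $(a,b)$, the function $\tilde\psi:=\psi+\frac\ep{b-t}-\eta+\max W$ touches $v$ from above at $(t_0,x_0)$. Let $\kappa\in C_c^\infty(a,b)$ satisfy $0\le\kappa\le1$ and $\kappa=1$ near $t_0$, and let $m$ be a smooth function with $m(t)\ge\sup_x|v(t,x)|$. Then $\kappa\tilde\psi+(1-\kappa)m\ge v$ is an $E$-test function. Moreover, $\cA\tilde\psi(t_0)$, and hence $\cA^*\tilde\psi(t_0)$, is dominated by the continuous function $\partial_t\psi(t_0)+\sup_\la\|A_\la\eta(t_0)\|_\infty$. The subsolution inequality thus gives $\ep(b-t_0)^{-2}\le\gamma$, a contradiction.

b) Argue in the same way with $W_0:=\psi-w-\frac\ep{b-t}$, $\tilde\psi:=\psi-\frac\ep{b-t}+\eta-\max W$ and the test function $\kappa\tilde\psi-(1-\kappa)m$, where now $m(t)\ge\sup_x|w(t,x)|$.
\end{proof}

\begin{proposition}\label{prop:comp}
Let $E\in\{D,D_0\}$ be dense and $f\in\BUC(G)$. Every $E$-viscosity supersolution $w$ with $w(0)\ge f$ satisfies $w(t)\ge\sS(t)f$. If $E$ has the approximation property, then every $E$-viscosity subsolution $v$ with $v(0)\le f$ satisfies $v(t)\le\sS(t)f$.
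\end{proposition}

\begin{proof}
Let $\varphi\in E$ with $\varphi\le w(a)$, and let $\la\in\La_0$. The map $\psi(t):=S_\la(t-a)\varphi$ takes values in $E$, since the semigroups commute, and $\partial_t\psi=A_\la\psi\le\cA\psi$. By Lemma \ref{lem:smoothcomp}~b), $w(a+h)\ge S_\la(h)\varphi$. By density, this holds for all $\varphi\in\BUC(G)$ with $\varphi\le w(a)$. Take the supremum over $\la\in\La_0$ and iterate along a partition. The first claim then follows from Lemma \ref{lem:envelope}.

Now let $\psi$ be as in the approximation property. Differentiating $S_\la(h)\psi(t)\le\psi(t+h)$ at $h=0$ gives $\cA\psi\le\partial_t\psi$. By Lemma \ref{lem:smoothcomp}~a), $v(t)\le\psi(t)+\ep\le\sS(t)f+2\ep$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:general}]
Lemmas \ref{lem:envelope} and \ref{lem:approx} show that (i) and (ii) are equivalent. Assume (iii). By \cite[Theorem 2.3]{DKN}, $(T(t)f)(x):=\EE(f(x+X_t))$ defines a strongly continuous semigroup on $\BUC(G)$. Its orbits are excessive, so $S_\la(t)\le\sS(t)\le T(t)$, and (ii) follows.

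From now on assume (i) and (ii). We construct the process as in \cite[Proposition 5.12]{DKN}, allowing the controls to depend on the whole past. Let $X$ be the coordinate process on $\Om:=G^{[0,\infty)}$, with natural filtration $(\FF_t)$. Let $\PP$ consist of all laws of the following form. We have $X_0=0$, and there are times $0=s_0<\dots<s_m<s_{m+1}=\infty$ and $\FF_{s_j}$-measurable $\La_0$-valued $\la_j$ such that, given $\FF_{s_j}$, the increments of $X$ between $s_j$ and $s_{j+1}$ are those of a L\'evy process with generator $A_{\la_j}$. Put $\EE:=\sup_{\bP\in\PP}\E_\bP$. For $Y=(X_{t_1},\dots,X_{t_n})$ with $t_i\le s$ and $F\in\BUC(G^{n+1})$ we claim that
\begin{equation}\label{tower}
 \EE\big(F(Y,X_{s+t}-X_s)\big)=\EE(\Phi(Y)),\quad\text{where }\Phi(y):=\big(\sS(t)F(y,\cdot)\big)(0).
\end{equation}
For ``$\le$'', add $s$ and $s+t$ to the times $s_j$ and condition successively. For ``$\ge$'', keep a given $\bP\in\PP$ up to time $s$ and continue along a partition $\pi$ of $[0,t]$, choosing at each step the first $\ep$-optimal element of $\La_0$. This bounds the left-hand side from below by $\E_\bP(\Phi_\pi(Y))$, where $\Phi_\pi(y):=(J_\pi F(y,\cdot))(0)$ and $J_\pi$ is formed with $\La_0$. The continuous functions $\Phi_\pi$ increase to $\Phi$ under refinement. By separability they do so along a sequence of partitions, and \eqref{tower} follows.

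The case $s=0$ of \eqref{tower} is \eqref{defu}, so that $\Phi(y)=\EE(F(y,X_t))$. In this form, \eqref{tower} extends to bounded continuous $F$ by approximation from below. Thus the increments are stationary and independent. For bounded continuous $f$ and $\ep>0$ there is $c$ with $|f-f(0)|\le\ep+c(1\wedge|\cdot|)$, so (ii) gives $\EE(f(X_h))\to f(0)$. This proves (iii).

Let $\psi$ be a $D_0$-test function with $\psi(t,x)=u(t,x)$. In $\BUC(G)$ we have $\psi(t-h)=\psi(t)-h\partial_t\psi(t)+o(h)$. If $\psi\ge u$ and $\cA\psi(t)\le g\in\BUC(G)$, then sublinearity and \eqref{dynkin} yield
\begin{align*}
 \psi(t,x)&\le\big(\sS(h)\psi(t-h)\big)(x)\le\big(\sS(h)\psi(t)\big)(x)+h\big(\sS(h)(-\partial_t\psi(t))\big)(x)+o(h)\\
 &\le\psi(t,x)+hg(x)-h\partial_t\psi(t,x)+o(h).
\end{align*}
The infimum of all such $g$ is $\cA^*\psi(t)$, so $u$ is a subsolution. If $\psi\le u$ and $\la\in\La_0$, then, $u$ being excessive,
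\begin{equation}\label{super}
 \psi(t,x)\ge\big(S_\la(h)\psi(t-h)\big)(x)=\psi(t,x)+h\big(A_\la\psi(t)-\partial_t\psi(t)\big)(x)+o(h).
\end{equation}
So $u$ is a supersolution. The comparison statement follows from Lemma \ref{lem:approx} and Proposition \ref{prop:comp}.
\end{proof}

\begin{remark}\label{rem:Rd}
Let $G=\R^d$, assume \eqref{bounded}, and let $v$ and $w$ be bounded. Then the preceding proofs can be run with test functions of class $C_b^\infty$. In Proposition \ref{prop:comp}, take $\varphi\in C_b^\infty(\R^d)$, and obtain the excessive function $\psi$ by mollifying $\sS(t)f$ in space and forward in time. In Lemma \ref{lem:smoothcomp}, take $\varphi_k\in C_c^\infty(\R^d)$, $m$ constant, and $\ep_k$ so small that the series converges with all derivatives.
\end{remark}

\section{Smoothing excessive functions and the proofs of Theorems \ref{thm:D} and \ref{thm:criteria}}\label{sec:smooth}

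In view of Proposition \ref{prop:comp}, we have to produce excessive functions with values in $D$. The observation that averaging preserves supersolutions of convex equations is classical, see e.g.~Krylov \cite{Krylov}. We start with a description of $D$ in terms of the difference quotients $A_\la^hf:=(S_\la(h)f-f)/h$.

\begin{lemma}\label{lem:quot}
Assume \eqref{usc}. Then $f\in D$ if and only if $\{A_\la^hf:\la\in\La,\,h>0\}$ is bounded and uniformly equicontinuous. In this case, $\sup_\la\|A_\la^hf-A_\la f\|_\infty\to0$ as $h\searrow0$.
\end{lemma}

\begin{proof}
Let $V_\la^t:=\frac1t\int_0^tS_\la(s)\dd s$. By \eqref{usc}, $V_\la^tg\to g$ as $t\searrow0$, uniformly in $\la$ and in $g$ from a bounded uniformly equicontinuous set. If $f\in D$, then $A^h_\la f=V_\la^hA_\la f$, which gives one implication and the last claim. Conversely, the identity $V_\la^tA_\la^hf=V_\la^hA_\la^tf$ shows that $A_\la^hf$ is Cauchy as $h\searrow0$. The limits inherit the bound and the modulus of continuity.
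\end{proof}

\begin{lemma}\label{lem:lca}
If $G$ is locally compact and \eqref{usc} holds, then $D$ has the approximation property.
\end{lemma}

\begin{proof}
Let $U$ be a compact neighbourhood of $0$, with Haar measure $|U|$. Take a continuous positive definite function with value $1$ at $0$ and support in $U$. By Bochner's theorem it equals $\int\gamma\dd\sigma(\gamma)$ for a probability measure $\sigma$ on the dual group. Choose a compact set $K$ with $\sigma(K)>\frac12$, and let $p:=\re\int_K\gamma\dd\sigma(\gamma)$. Then $p(0)>\frac12$, and $p<\frac12$ outside $U$.

We have $\int\gamma\dd\mu_t^\la=e^{-tq_\la(\gamma)}$ with $\re q_\la(\gamma)\ge0$. Since $K$ is equicontinuous, \eqref{usc} provides $t_0>0$ with $|e^{-tq_\la(\gamma)}-1|\le\frac12$ for all $t\le t_0$, $\la\in\La$ and $\gamma\in K$. Taking logarithms, we get $|q_\la|\le1/t_0$ on $K$. Hence $\|S_\la(t)p-p\|_\infty\le t/t_0$ for all $t$.

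Let $k:=(p-\frac12)^+$. By Jensen's inequality $S_\la(t)k\ge k-t/t_0$, and $S_\la(t)k\ge0=k$ outside $U$. As $S_\la(t)k$ and $k$ have the same Haar integral,
\[
 \|S_\la(t)k-k\|_{L^1}=2\int_G(k-S_\la(t)k)^+\dd x\le\frac{2|U|t}{t_0}.
\]
The operator $(Rf)(x):=\|k\|_{L^1}^{-1}\int_Gk(x-y)f(y)\dd y$ is of the form $R_\rho$ with $\rho$ supported in $-U$. By the last estimate, $\|A_\la^hRf\|_\infty\le c\|f\|_\infty$ with $c$ independent of $\la$, $h$ and $f$. Applying this to $f$ and to $f_z-f$, we infer from Lemma \ref{lem:quot} that $R$ maps $\BUC(G)$ into $D$. Letting $U$ shrink, we obtain (A2), so $\sS$ is strongly continuous. It remains to apply $R$, for small $U$, to a time average of $\sS(\cdot)f$.
\end{proof}

In the next three lemmas, $G$ is a real separable Hilbert space. For $0<r\le1$, a L\'evy process with generator $A_\la$ has the L\'evy--It\^o decomposition
\begin{equation}\label{ito}
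 X_t^\la=tb_\la^r+M_t^{\la,r}+Z_t^{\la,r}.
\end{equation}
Here the martingale $M^{\la,r}$ consists of the Gaussian part and the compensated jumps of size at most $r$, and the independent process $Z^{\la,r}$ is the sum of the larger jumps. Under \eqref{bounded},
\begin{equation}\label{moments}
\begin{gathered}
 |b_\la^r|\le C/r,\qquad\bP(Z_t^{\la,r}\ne0)\le Ct/r^2,\\
 \E|M_t^{\la,r}|^2\le Ct,\qquad\E|Q_NM_t^{\la,r}|^2\le\tau(N,r)t .
\end{gathered}
\end{equation}

\begin{lemma}\label{lem:triplets}
Condition \eqref{usc} implies \eqref{bounded}.
\end{lemma}

\begin{proof}
Let $\xi$ be a standard Gaussian vector in $P_NG$, and put
\[
 V:=\tfrac12\langle\Si_\la\xi,\xi\rangle+\int1-\cos\langle\xi,y\rangle\dd\nu_\la(y).
\]
The variable $1-\cos\langle\xi,y\rangle$ has mean at least $\frac13(1\wedge|P_Ny|^2)$ and $L^2$-norm at most $2(1\wedge|P_Ny|^2)$. The $L^2$-norm of the first summand is at most $\sqrt3$ times its mean. Hence $\|V\|_{L^2}\le6\,\E V$, and $\bP(V\ge\frac12\E V)\ge\frac1{144}$ by the Paley--Zygmund inequality. Now $e^{-2tV}$ is the characteristic function at $\xi$ of $X_t^\la-\tilde X_t^\la$, where $\tilde X^\la$ is an independent copy. Therefore
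\[
 \tfrac1{144}\big(1-e^{-t\E V}\big)\le\E\big(1-e^{-2tV}\big)=\E\big(1-e^{-|P_N(X^\la_t-\tilde X^\la_t)|^2/2}\big).
\]
By \eqref{usc}, there is $t>0$ for which the right-hand side is at most $\frac1{288}$ for all $\la$ and $N$. Then $\E V\le1/t$. Letting $N\to\infty$, we see that $\tr\Si_\la+\int1\wedge|y|^2\dd\nu_\la$ is bounded. Consequently, $X_t^\la-tb_\la\to0$ in probability as $t\searrow0$, uniformly in $\la$. Together with \eqref{usc}, this bounds $|b_\la|$.
\end{proof}

Let $C_b^{1,1}$ be the space of bounded functions with a bounded Lipschitz continuous gradient. We use two facts from \cite{LL}. The space $C_b^{1,1}$ is dense in $\BUC(G)$, and it contains every $f\in\BUC(G)$ for which $c|\cdot|^2+f$ and $c|\cdot|^2-f$ are convex for some $c$. The strong continuity of $\sS$ under \eqref{bounded} is already contained in \cite[Section 7]{NR}.

\begin{lemma}\label{lem:hilbert}
Condition \eqref{bounded} implies {\rm(A2$'$)}. If \eqref{tail} holds as well, then $D$ has the approximation property.
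\end{lemma}

\begin{proof}
For $f\in C_b^{1,1}$,
\[
 |f(x+y)-f(x)-\langle\nabla f(x),y\rangle|\le\Lip(P_N\nabla f)|y|^2+\Lip(\nabla f)|y||Q_Ny|.
\]
By \eqref{ito}, \eqref{moments} and the Cauchy--Schwarz inequality,
\begin{equation}\label{key}
 \|A_\la^hf\|_\infty\le\frac{2C}{r^2}\big(\|f\|_\infty+\|\nabla f\|_\infty\big)+C\Lip(P_N\nabla f)+\sqrt{C\tau(N,r)}\,\Lip(\nabla f).
\end{equation}
In particular, $t\mapsto f+ct$ is excessive for large $c$. So $\sS$ is strongly continuous, which gives (A2$'$).

Assume \eqref{tail}. Let $\rho$ be the law of $Y:=\eta\sum_n2^{-n}\xi_ne_n$, where $\eta>0$ and the $\xi_n$ are independent and standard normal. We claim that $R_\rho$ maps $C_b^{1,1}$ into $D$. Gaussian integration by parts gives $\langle\nabla R_\rho f(x),e_n\rangle=2^n\eta^{-1}\E(\xi_nf(x+Y))$. Hence $\Lip(P_N\nabla R_\rho f)\le c_N\|\nabla f\|_\infty$, with $c_N$ independent of $f$. We apply \eqref{key} to $R_\rho(f_z-f)$. As $f_z-f$ and its gradient tend to zero uniformly for $z\to0$,
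\[
 \limsup_{z\to0}\,\sup_{\la,h}\big\|(A_\la^hR_\rho f)_z-A_\la^hR_\rho f\big\|_\infty\le2\sqrt{C\tau(N,r)}\,\Lip(\nabla f).
\]
The claim follows from \eqref{tail}, \eqref{key} and Lemma \ref{lem:quot}.

It suffices to approximate $u(t):=\sS(t)f$ for $f\in C_b^{1,1}$. Let $L>\Lip(\nabla f)$. By sublinearity,
\[
 u(t)_z+u(t)_{-z}\ge\sS(t)(f_z+f_{-z})\ge2u(t)-L|z|^2,
\]
so $u(t)+\frac L2|\cdot|^2$ is convex. For $c\ge L$ put
\[
 v(t,x):=\inf_{z\in G}\big(u(t,x+z)+c|z|^2\big).
\]
As an infimum of excessive functions, $v$ is excessive. It is uniformly continuous, and $|v-u|\le\|\nabla f\|_\infty^2/(4c)$. The function $c|\cdot|^2-v(t)$ is a supremum of affine functions. Moreover, $u(t,x+z)+c|z|^2+c|x|^2$ is jointly convex in $(x,z)$, so $c|\cdot|^2+v(t)$ is convex. Both properties pass to the time averages $\bar v$ of $v$, which therefore take values in $C_b^{1,1}$. For large $c$, a short averaging interval and small $\eta$, the function $\psi:=R_\rho\bar v$ is as required.
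\end{proof}

\begin{lemma}\label{lem:necessary}
Condition {\rm(A2)} implies \eqref{tail}.
\end{lemma}

\begin{proof}
We construct two sequences of laws which no function in $D$ can tell apart, but which are separated by a Lipschitz function. By Lemma \ref{lem:triplets}, \eqref{bounded} holds. Suppose that $\tau(N,r)>c>0$ for all $N$ and $r$. Then we can successively choose $\la_n\in\La$ and projections $\Pi_n$ onto pairwise disjoint finite blocks of the basis such that
\begin{equation}\label{blocks}
 \tr(\Pi_n\Si_{\la_n})+\int_{|y|\le1/n}|\Pi_ny|^2\dd\nu_{\la_n}(y)\ge c .
\end{equation}
The numbers $a_{mn}:=\E|\Pi_nM_1^{\la_m,1}|^2$ satisfy $\sum_na_{mn}\le C$. Let $0<\ep<1$. Rosenthal's lemma \cite[Chapter VII]{Diestel} states that a nonnegative matrix with bounded row sums has an infinite principal submatrix whose off-diagonal row sums are at most $\ep$. Passing to a subsequence preserves \eqref{blocks}, so we may assume that $\sum_{n\ne m}a_{mn}\le\ep$ for all $m$.

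Split $\N$ into consecutive intervals $I_1,I_2,\dots$, where $I_j$ has $j$ elements, and define
\[
 f(x):=\ep\wedge\sum_{j=1}^\infty\sum_{n\in I_j}\Big(|\Pi_nx|^2\wedge\frac\ep j\Big).
\]
As $\sqrt f$ is $1$-Lipschitz, $f\in\BUC(G)$. Let $j\ge1/\ep$ and $h:=\ep/j$. Then $n^{-2}\le j^{-2}\le h$ for $n\in I_j$. With independent processes $X^{\la_n}$ and independent Bernoulli variables $\beta_n$ of mean $\ep$, put
\[
 Y_j:=\sum_{n\in I_j}X_h^{\la_n}\quad\text{and}\quad Y_j':=\sum_{n\in I_j}\beta_nX^{\la_n}_{h/\ep}.
\]
For $\varphi\in D$, Lemma \ref{lem:quot} shows that $\|S_\la(h)\varphi-(1-\ep)\varphi-\ep S_\la(h/\ep)\varphi\|_\infty=o(h)$ as $j\to\infty$, uniformly in $\la$. Exchanging the $j$ summands one at a time, we get $\E\varphi(Y_j)-\E\varphi(Y_j')\to0$. By (A2),
\begin{equation}\label{merge}
 \E f(Y_j)-\E f(Y_j')\to0\quad\text{as }j\to\infty .
\end{equation}

We bound $\E f(Y_j)$ from below. For $n\in I_j$ let $M:=\Pi_nM_h^{\la_n,1/n}$, and let $W:=M-\tilde M$ with an independent copy $\tilde M$. Then $\E|W|^2\ge2ch$ by \eqref{blocks}, and
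\[
 \E|W|^4\le16\,\E|M|^4\le16\Big(3C^2h^2+h\int_{|y|\le1/n}|y|^4\dd\nu_{\la_n}\Big)\le16(3C^2+C)h^2 .
\]
By the Paley--Zygmund inequality, $\E(|W|^2\wedge h)\ge4c'h$, where $c'>0$ depends only on $c$ and $C$. For every $z\in G$ we have $|W|^2\wedge h\le2(|M+z|^2\wedge h)+2(|\tilde M+z|^2\wedge h)$, so $\E(|M+z|^2\wedge h)\ge c'h$. Since $\Pi_nY_j-M$ is independent of $M$, it follows that $\E(|\Pi_nY_j|^2\wedge h)\ge c'h$. Summation over $n\in I_j$ gives $\E f(Y_j)\ge c'\ep$.

We bound $\E f(Y_j')$ from above by means of \eqref{ito} with $r=1$. Outside an event of probability at most $C\ep$, we have $Y_j'=B+M'$, where
\[
 B:=\frac1j\sum_{n\in I_j}\beta_nb_{\la_n}\quad\text{and}\quad M':=\sum_{n\in I_j}\beta_nM_{h/\ep}^{\la_n,1}.
\]
With $\beta_n:=0$ for $n\notin I_j$,
\[
 f(B+M')\le h\sum_n\beta_n+2|B|^2+2\sum_n(1-\beta_n)|\Pi_nM'|^2 .
\]
The first term has mean $\ep^2$, and $\E|B|^2\le C^2(\ep^2+\ep/j)\le2C^2\ep^2$. The last sum has mean at most $h\sum_{m\in I_j}\sum_{n\ne m}a_{mn}\le\ep^2$. As $f\le\ep$, we obtain $\E f(Y_j')\le(3+C+4C^2)\ep^2$. For small $\ep$, the two bounds contradict \eqref{merge}.
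\end{proof}

We return to a general group $G$ and construct Lyapunov functions for tight families. For $F\subset G$ let $F^r:=\{x\in G:d(x,F)\le r\}$. We fix finite sets $K_1\subset K_2\subset\dots$ whose union $G_0$ is a dense subgroup of $G$.

\begin{lemma}\label{lem:lyapunov}
Assume {\rm(A2)}, let the family be tight, and let $\ep>0$. There is a compact set $K$ such that every open set $O\supset K$ admits $\chi\in D$ with
\[
 \chi\ge1_{G\setminus O},\quad\chi(0)\le\ep\quad\text{and}\quad\sup_{\la\in\La}\|A_\la\chi\|_\infty\le\ep .
\]
In particular, $t\mapsto\chi+\ep t$ is excessive and $(\sS(t)\chi)(0)\le\ep(1+t)$.
\end{lemma}

\begin{proof}
We may assume that $G$ is not compact. We first show that, for every $r>0$, there are a finite set $F$ and a function $\chi$ as in the statement, with $F^r$ in place of $O$. Decreasing $r$, we may assume that finitely many closed balls of radius $2r$ do not cover $G$. Choose $y_1,z_1,y_2,z_2,\ldots\in G$, in this order, such that
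\begin{equation}\label{generic}
 d\big(y_i-y_j+K_i,\;z_l-z_j+K_l\big)>2r\quad\text{unless }i=l=j .
\end{equation}
This is possible. Indeed, in each of these conditions the last chosen point which does not cancel has index $\max\{i,j,l\}$ and coefficient $\pm1$. So every new point only has to avoid finitely many balls of radius $2r$.

Let $Y:=\bigcup_i(y_i+K_i)$. By (A2) there is $0\le\varphi\in D$ with $\varphi\le\ep/2$ on $Y$ and $\varphi\ge1$ where $d(\cdot,Y)\ge r$. Choose $\tilde\varphi$ in the same way for $\bigcup_l(z_l+K_l)$, and put $\chi_j:=\varphi_{y_j}+\tilde\varphi_{z_j}$. Then $\chi_j\le\ep$ on $K_j$, and $\chi_j\ge1$ outside $K_j^r$ by \eqref{generic}.

Let $\rho_n$ be the uniform distributions on a F\o lner sequence of the countable abelian group $G_0$. Then $\|(R_{\rho_n}\varphi)_y-R_{\rho_n}\varphi\|_\infty\to0$ for $y\in G_0$. By equicontinuity, the convergence is uniform for $y$ in compact subsets of $G$. Tightness now gives $\sup_\la\|R_{\rho_n}A_\la^h\varphi\|_\infty\to0$ for each $h>0$. Hence $\sup_\la\|A_\la R_{\rho_n}\varphi\|_\infty\to0$ by Lemma \ref{lem:quot}, and likewise for $\tilde\varphi$. Fix $n$ such that both suprema are at most $\ep/2$, and then $j$ such that $\rho_n(K_j)=1$. The function $\chi:=R_{\rho_n}\chi_j$ and the set $F:=K_j-K_j$ have the required properties.

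Now let $\chi^{(k)}$ and $F_k$ belong to the parameters $2^{-k}\ep$ and $r=1/k$. The set $K:=\bigcap_kF_k^{1/k}$ is closed and totally bounded, hence compact. If $O\supset K$ is open, then $\bigcap_{k\le m}F_k^{1/k}\subset O$ for some $m$. Otherwise we could pick points $x_m\notin O$ in these intersections, and this totally bounded sequence would have a limit point in $K\setminus O$. Take $\chi:=\sum_{k\le m}\chi^{(k)}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:criteria}]
On every group, (A2) implies (A2$'$), which implies \eqref{usc}. Part a) thus follows from Lemma \ref{lem:lca}, and part b) from Lemmas \ref{lem:triplets}, \ref{lem:hilbert} and \ref{lem:necessary}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:D}]
The statement on supersolutions is part of Proposition \ref{prop:comp}. In the cases a) and b), $D$ has the approximation property by Theorem \ref{thm:criteria} and Lemmas \ref{lem:lca} and \ref{lem:hilbert}. So the same proposition gives $v\le u$.

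In case c), by translation invariance, it suffices to show $v(t,0)\le u(t,0)$. Let $\ep>0$, and let $K$ be as in Lemma \ref{lem:lyapunov}. By the Stone--Weierstrass theorem and truncation, there are a continuous homomorphism $\Gamma\colon G\to\T^N$ and $p\in C(\T^N)$ with $\|p\|_\infty\le\|f\|_\infty$ such that $O:=\{|p\circ\Gamma-f|<\ep\}$ contains $K$. Let $\chi$ belong to $O$. Then $|p\circ\Gamma-f|\le\ep+c\chi$, where $c:=2\|f\|_\infty$.

The measures $\mu_t^\la\circ\Gamma^{-1}$ define a family on $\T^N$ which satisfies \eqref{usc}. Composition with $\Gamma$ intertwines its semigroups, generators and envelope with those on $G$. By Lemma \ref{lem:lca}, there is an excessive $\psi\in C^1([0,\infty);\BUC(G))$ with values in $D$ and $\|\psi(t)-\sS(t)(p\circ\Gamma)\|_\infty\le\ep$ for all $t$. Lemma \ref{lem:smoothcomp}~a) yields $v(t)\le\psi(t)+2\ep+c(\chi+\ep t)$. Since $\sS(t)(p\circ\Gamma)\le\sS(t)f+\ep+c\sS(t)\chi$, we arrive at
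\[
 v(t,0)\le u(t,0)+4\ep+2c\ep(1+t).
\]
Letting $\ep\searrow0$ completes the proof.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:above}]
Let the family be tight. By sublinearity and translation invariance, it suffices to show that $(\sS(t)f_n)(0)\to0$ if $f_n\searrow0$. Let $\ep>0$, and let $K$ be as in Lemma \ref{lem:lyapunov}. By Dini's theorem, $O:=\{f_n<\ep\}$ contains $K$ for large $n$. Then $f_n\le\ep+\|f_1\|_\infty\chi$, and $(\sS(t)f_n)(0)\le\ep+\|f_1\|_\infty\ep(1+t)$.

Conversely, $1\wedge d(\cdot,K_n)/r\searrow0$ for every $r>0$. Continuity from above therefore gives $\sup_\la\mu_t^\la(G\setminus K_n^r)\to0$. As $G$ is complete, this implies tightness.
\end{proof}

\section{Proof of Theorem \ref{thm:cex}}\label{sec:cex}

Sums of functions of degree two, such as $\sum_n(x_n^+)^2$, are the standard examples of functions on $\ell^2$ with a Lipschitz gradient and no second derivative. The function $g$ in \eqref{defg} is chosen such that its Laplacian is strictly smaller than that of every quadratic form above it.

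\begin{lemma}\label{lem:g}
The function $g$ has a Lipschitz continuous gradient, and it satisfies $|y|^2\le g(y)\le3|y|^2$ and $\Delta g\le23$ almost everywhere. If $w,h\colon\R^4\to\R$ are continuous, $\Delta w=h$ in the sense of distributions, $w(0)=0$ and $w\ge1-e^{-g}$, then $h(0)\ge24$.
\end{lemma}

\begin{proof}
The function $g$ is smooth away from $0$ and positively homogeneous of degree two, so its gradient is Lipschitz continuous. The cubic $p(y):=\re(y_1^3+y_2^3)$ is harmonic, and $|p(y)|\le|y|^3$. This gives the bounds on $g$, and
\[
 \Delta g(y)=16-7p(y)|y|^{-3}\le23,\quad y\ne0 .
\]

For $0<r\le1$ let $w^r:=r^{-2}w(r\,\cdot)$. Then $w^r\ge0$, $w^r(0)=0$ and $\Delta w^r=h(r\,\cdot)$. Given a ball $B$ around $0$, let $N^r$ be the Newtonian potential with $\Delta N^r=(h(r\,\cdot)-h(0))1_B$. It tends to zero uniformly as $r\searrow0$. The functions $w^r-\frac18h(0)|\cdot|^2-N^r$ are harmonic in $B$, uniformly bounded from below there, and bounded at $0$. By Harnack's inequality and a diagonal argument, $w^r$ converges locally uniformly along a sequence $r\searrow0$. The limit $W$ satisfies $W(0)=0$ and $W\ge g$, and $W-\frac18h(0)|\cdot|^2$ is harmonic on $\R^4$.

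This harmonic function is bounded from below by a multiple of $-|\cdot|^2$. By Harnack's inequality it has quadratic growth, so it is a polynomial of degree at most two. As $W\ge0=W(0)$, the function $W$ is a quadratic form. At the six points $(\zeta,0)$ and $(0,\zeta)$ with $\zeta^3=1$ we have $g=3$. The mean of $yy^\top$ over these points is $\frac14I$, so the mean of $W$ is $\frac18\Delta W$. Hence $h(0)=\Delta W\ge24$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cex}]
Condition (A2$'$) holds by Theorem \ref{thm:criteria}~b). Let $q(x):=\sum_ng(x_n)$ and $f:=-e^{-q}$, so that $u_a(t)=e^{-at}f$. Since $q(x)\ge|x|^2$ and $|\nabla q(x)|\le\Lip(\nabla g)|x|$, the function $u_a$ is bounded and Lipschitz continuous.

As a function of $x_n$, $f$ has bounded weak second derivatives, and
\[
 \Delta_nf=e^{-q}\big(\Delta g(x_n)-|\nabla g(x_n)|^2\big)\le-23f .
\]
Hence $e^{23h}S_n(h)f$ is nonincreasing in $h$. As $f<0$ and $a\ge23$, we get $S_n(h)f\le e^{-ah}f$. So $u_a$ is excessive, and it is a supersolution by \eqref{super}.

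Let $\psi\ge u_a$ be a $D$-test function with $\psi(t,x)=u_a(t,x)=:-m$. Then $m>0$ and $\partial_t\psi(t,x)=am$. Let $\iota_n\colon\R^4\to G$ be the embedding of the $n$-th coordinate, and put
\[
 w_n(y):=1+\tfrac1m\psi(t,x+\iota_ny),\qquad h_n(y):=\tfrac1m\big(A_n\psi(t)\big)(x+\iota_ny).
\]
Then $\Delta w_n=h_n$ in the sense of distributions, $w_n(0)=0$, and
\begin{equation}\label{touch}
 w_n(y)\ge1-e^{g(x_n)-g(x_n+y)} .
\end{equation}
Since $\psi(t)\in D$, both sequences are bounded and equicontinuous. Along a subsequence, they converge locally uniformly to functions $w$ and $h$. Because $x_n\to0$, these satisfy the hypotheses of Lemma \ref{lem:g}. Therefore
\[
 \sup_n\big(A_n\psi(t)\big)(x)\ge mh(0)\ge24m\ge\partial_t\psi(t,x),
\]
and $u_a$ is a subsolution.
\end{proof}

\begin{remark}\label{rem:classical}
The example does not depend on the particular notion of a test function. Let $\psi$ be of class $C^{1,2}$ in the Fr\'echet sense and touch $u_a$ locally from above at $(t,x)$. Then $w_n(y)=\langle p_n,y\rangle+W_n(y)+o(|y|^2)$ uniformly in $n$, where $p_n\to0$ and the quadratic forms $W_n$ are bounded. By \eqref{touch}, every limit point $W$ of $(W_n)$ satisfies $W\ge g$, so that $\Delta W\ge24$. If $\psi$ touches from below, one uses that $u_a$ is a supersolution of the heat equation in $(t,x_n)$ for each $n$. Hence all $u_a$ are viscosity solutions, in the usual sense, of $\partial_tu=F(\nabla^2u)$ with the sublinear, Lipschitz continuous and degenerate elliptic function $F(X)=\sup_n\tr(\iota_n^*X\iota_n)$. Some finite dimensionality assumption, as in \cite{Lions}, is thus needed in a general comparison theorem on Hilbert spaces, even for constant coefficients.
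\end{remark}

\begin{thebibliography}{99}

\bibitem{BDKN}
J.~Blessing, R.~Denk, M.~Kupper, and M.~Nendel.
\newblock Convex monotone semigroups and their generators with respect to $\Gamma$-convergence.
\newblock {\em J. Funct. Anal.}, 288, 2025. arXiv:2202.08653.

\bibitem{BP}
J.~M.~Borwein and D.~Preiss.
\newblock A smooth variational principle with applications to subdifferentiability and to differentiability of convex functions.
\newblock {\em Trans. Amer. Math. Soc.}, 303:517--527, 1987.

\bibitem{DKN}
R.~Denk, M.~Kupper, and M.~Nendel.
\newblock A semigroup approach to nonlinear L\'evy processes.
\newblock {\em Stochastic Process. Appl.}, 130:1616--1642, 2020. arXiv:1710.08130.

\bibitem{DKN2}
R.~Denk, M.~Kupper, and M.~Nendel.
\newblock Convex monotone semigroups on lattices of continuous functions.
\newblock {\em Publ. Res. Inst. Math. Sci.}, 59, 2023. arXiv:2010.04594.

\bibitem{DGZ}
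R.~Deville, G.~Godefroy, and V.~Zizler.
\newblock A smooth variational principle with applications to Hamilton--Jacobi equations in infinite dimensions.
\newblock {\em J. Funct. Anal.}, 111:197--212, 1993.

\bibitem{Diestel}
J.~Diestel.
\newblock {\em Sequences and Series in Banach Spaces}.
\newblock Springer, New York, 1984.

\bibitem{Hol}
J.~Hollender.
\newblock {\em L\'evy-Type Processes under Uncertainty and Related Nonlocal Equations}.
\newblock PhD thesis, TU Dresden, 2016.

\bibitem{HP}
M.~Hu and S.~Peng.
\newblock $G$-L\'evy processes under sublinear expectations.
\newblock {\em Probab. Uncertain. Quant. Risk}, 6:1--22, 2021.

\bibitem{Krylov}
N.~V.~Krylov.
\newblock On the rate of convergence of finite-difference approximations for Bellman's equations with variable coefficients.
\newblock {\em Probab. Theory Related Fields}, 117:1--16, 2000.

\bibitem{Kuehn}
F.~K\"uhn.
\newblock Viscosity solutions to Hamilton--Jacobi--Bellman equations associated with sublinear L\'evy(-type) processes.
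\newblock {\em ALEA Lat. Am. J. Probab. Math. Stat.}, 16:531--559, 2019.

\bibitem{LL}
J.-M.~Lasry and P.-L.~Lions.
\newblock A remark on regularization in Hilbert spaces.
\newblock {\em Israel J. Math.}, 55:257--266, 1986.

\bibitem{Lions}
P.-L.~Lions.
\newblock Viscosity solutions of fully nonlinear second-order equations and optimal stochastic control in infinite dimensions. III.
\newblock {\em J. Funct. Anal.}, 86:1--18, 1989.

\bibitem{NS}
A.~S.~Nemirovskii and S.~M.~Semenov.
\newblock On polynomial approximation of functions on Hilbert space.
\newblock {\em Math. USSR-Sb.}, 21:255--277, 1973.

\bibitem{NR}
M.~Nendel and M.~R\"ockner.
\newblock Upper envelopes of families of Feller semigroups and viscosity solutions to a class of nonlinear Cauchy problems.
\newblock {\em SIAM J. Control Optim.}, 59:4400--4428, 2021. arXiv:1906.04430.

\bibitem{NN}
A.~Neufeld and M.~Nutz.
\newblock Nonlinear L\'evy processes and their characteristics.
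\newblock {\em Trans. Amer. Math. Soc.}, 369:69--95, 2017.

\bibitem{Nisio}
M.~Nisio.
\newblock On a non-linear semi-group attached to stochastic optimal control.
\newblock {\em Publ. Res. Inst. Math. Sci.}, 12:513--537, 1976.

\bibitem{PCP}
J.~Park, D.~Criens, and H.~Park.
\newblock Sublinear Markov semigroups beyond uniqueness.
\newblock Preprint, arXiv:2609.37881, 2026.

\bibitem{SZ}
A.~\'Swi\c{e}ch and J.~Zabczyk.
\newblock Uniqueness for integro-PDE in Hilbert spaces.
\newblock {\em Potential Anal.}, 38:233--259, 2013.

\end{thebibliography}

\end{document}
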